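\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title{Partial containment and inscribed simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ and $L$ be compact convex sets in $\RR^n$, and suppose that every polytope in $K$ with at most $d+1$ vertices can be translated into $L$. Klain proved that this is equivalent to the covering of $d$-dimensional shadows by translates, and that it forces $L$ to contain a translate of $K$ if $d=n$, but not if $d<n$. We show that, for every $1\le d\le n$, a single translate of $L$ contains at least the fraction
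$$\exp\Big(-32\,\frac{n-d}{d}\Big)$$
of the volume of $K$, and likewise of any log-concave probability measure on $K$. Apart from the constant $32$, this is best possible for all $n$ and $d$.

It follows that the largest possible volume ratio $V_n(K)/V_n(L)$ is $e^{\Theta(n/d)}$ when $d\le n/2$, and that it tends to $1$ when $d/n\to1$. The previous upper bounds were $(n/d)^n$ and $2^{-n}\binom{2n}{n}$.
\end{abstract}

\maketitle

Suppose that $K$ and $L$ are compact convex sets in $\RR^n$, and that any $d+1$ points of $K$ can be moved into $L$ by a translation, which may depend on the points. We write $K\prec_d L$ in this case. How much of $K$ can be moved into $L$ by one translation?

If $d=n$ the answer is all of it, by Helly's theorem. This is the first result of Klain \cite{Klain-Inscr}. He goes on to show that $K\prec_d L$ holds exactly when each $d$-dimensional shadow (orthogonal projection) of $L$ contains a translate of the corresponding shadow of $K$. He also shows that for $d<n$ containment can fail, whichever $n$-dimensional body $K$ is given. The body $K$ may even have more volume than $L$ \cite{Klain-Shadow}. Question II of \cite{Klain-Inscr} asks for the value of
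$$\rho(n,d)=\sup\Big\{\frac{V_n(K)}{V_n(L)}\;\Big|\; K\prec_d L,\ V_n(L)>0\Big\}.$$

Later work restores containment by enlarging $L$. Chen, Khovanova and Klain \cite{CKK}, and Brandenberg and K\"onig \cite{BK}, proved that if $K\prec_d L$ then $\frac nd L$ contains a translate of $K$, and that the factor $\frac nd$ is sharp. This theorem and the Rogers--Shephard inequality give
\begin{equation}\label{old}
\rho(n,d)\le\min\Big\{\Big(\frac nd\Big)^n,\ 2^{-n}\binom{2n}{n}\Big\};
\end{equation}
see \cite{CKK}. Apart from the case $d=n-1$ in low dimensions, we know of no better bound. For $d\le n/2$ the right side of \eqref{old} is about $2^n$, however large $d$ may be. For $d=n-1$ it tends to $e$.

Here we leave $L$ at its original size and prove the following.
\begin{enumerate}
\item[(1)] Let $1\le k\le d\le n-1$. If $K\prec_d L$, then $L$ contains a translate of $(1-s)K+sQ$ for every polytope $Q\subseteq K$ with at most $k+1$ vertices, where $s=\min\{1,\frac{n-d+1}{n-k}\}$. (Theorem~\ref{mixed})\\

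\item[(2)] Let $1\le d\le n$. If $K\prec_d L$, then for every log-concave probability measure $\mu$ on $K$ there is a vector $v$ such that
$$\mu(L+v)\ge\exp\Big(-32\,\frac{n-d}{d}\Big).$$
(Theorem~\ref{main})\\

\item[(3)] For all $1\le d\le n-1$ there are convex bodies $K\prec_d L$ such that no translate of $L$ contains more than the fraction $\exp(-\frac{n-d}{32d})$ of the volume of $K$. Moreover,
$$\frac{(n-d)^2}{32\,nd}\le\log\rho(n,d)\le 32\,\frac{n-d}{d}.$$
(Theorem~\ref{sharp})
\end{enumerate}
Statement (1) adds a third condition to Klain's equivalence. Statement (2), the main result, extends his containment theorem, which is the case $d=n$, to any smaller number of points. Statement (3) determines $\log\rho(n,d)$ up to a constant factor whenever $d/n$ is bounded away from $1$. For hyperplane shadows it gives $\rho(n,n-1)\to1$. It does not determine the rate of this convergence; see Section~\ref{remarks}.

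Brandenberg and K\"onig \cite{BK} emphasize that testing a bounded number of points cannot approximate containment independently of the dimension. For volume the situation is the opposite: we shall see that $K\prec_d L$ implies $V_n(K)^{1/n}\le e^{4/d}\,V_n(L)^{1/n}$ in every dimension. Other criteria for translative containment appear in \cite{Klain-Circ,Lut}. For fractional and volumetric forms of Helly's theorem, which test at least $n+1$ sets at a time, see the survey \cite{BaKa}.

\section{Background}

Let $\KK_n$ be the set of nonempty compact convex subsets of $\RR^n$. A {\em convex body} is such a set with interior points. For $K\in\KK_n$ we write $V_n(K)$ for the volume, $h_K(a)=\max_{x\in K}a\cdot x$ for the support function, and $K_\xi$ for the orthogonal projection onto a subspace $\xi$. The standard facts that we use can be found in \cite{red}. Our starting point is the following pair of results from \cite{Klain-Inscr}.

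\begin{theorem}[Klain]\label{klain}
Let $K,L\in\KK_n$ and $1\le d\le n$. Then $K\prec_d L$ if and only if $L_\xi$ contains a translate of $K_\xi$ for every $d$-dimensional subspace $\xi$. In particular, $K\prec_n L$ if and only if $L$ contains a translate of $K$.
\end{theorem}

We also need Lutwak's containment theorem \cite{Lut}, in a form that uses support functions (compare \cite{BK}).

\begin{lemma}\label{lut}
Let $A,L\in\KK_n$. Suppose that
$$\sum_{i=0}^n h_A(a_i)\le\sum_{i=0}^n h_L(a_i)$$
whenever $a_0+\dots+a_n=o$. Then $L$ contains a translate of $A$.
\end{lemma}

\begin{proof}
The function $g(v)=\max_{|u|=1}\big(h_A(u)+u\cdot v-h_L(u)\big)$ is continuous and tends to infinity with $|v|$, so it has a minimum at some $v_0$. The origin lies in the convex hull of the unit vectors that attain the maximum at $v_0$, since otherwise a small step in a separating direction would decrease $g$. By Carath\'eodory's theorem, $o=\sum_{i=0}^n\lambda_iu_i$ is a convex combination of $n+1$ such vectors. With $a_i=\lambda_iu_i$ we get $g(v_0)=\sum_i(h_A(a_i)-h_L(a_i))\le0$. Hence $A+v_0\subseteq L$.
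\end{proof}

A Borel probability measure $\mu$ on $\RR^n$ is {\em log-concave} if
$$\mu\big((1-t)A+tB\big)\ge\mu(A)^{1-t}\mu(B)^t$$
for all compact sets $A,B$ and all $0<t<1$. Normalized volume on a convex body is an example, by the Brunn--Minkowski inequality. Products of log-concave measures are log-concave \cite{Borell-convex}. We call $\mu$ a measure {\em on} $K$ if $\mu(K)=1$.

\section{Inscribed polytopes and Minkowski combinations}

When $d$ is close to $n$, the relation $K\prec_d L$ leaves room to spare for polytopes with fewer than $d+1$ vertices. The next theorem measures that room.

\begin{theorem}\label{mixed}
Let $K,L\in\KK_n$ and $1\le d\le n-1$. For $1\le k\le d$ put
$$s_k=\min\Big\{1,\ \frac{n-d+1}{n-k}\Big\}.$$
The following are equivalent:
\begin{enumerate}
\item[\bf (i)] $K\prec_d L$.
\item[\bf (ii)] $L_\xi$ contains a translate of $K_\xi$ for every $d$-dimensional subspace $\xi$.
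\item[\bf (iii)] For every $1\le k\le d$ and every polytope $Q\subseteq K$ with at most $k+1$ vertices, $L$ contains a translate of $(1-s_k)K+s_kQ$.
\end{enumerate}
\end{theorem}

The analogue of {\bf (iii)} in which $Q$ is a point, with coefficient $s=(n-d)/n$, is the theorem of \cite{BK,CKK} quoted above. The proof of Theorem~\ref{mixed} uses a combinatorial lemma.

\begin{lemma}\label{refine}
Let $k\le d\le n-1$, and let $\mathcal P$ be a partition of $\{0,\dots,n\}$ into at most $k+1$ blocks. There is a random refinement of $\mathcal P$ into $d+1$ blocks such that each index lies in a block of size at least two with probability at most $s_k$.
\end{lemma}

\begin{proof}
Join the elements of each block by a path. The resulting forest has $R\ge n-k$ edges. List the edges path by path, each path in its natural order, and regard the list as cyclic. Put $r=n-d\le R$. Keep $r$ cyclically consecutive edges, starting at a uniformly random position, and delete the others. What remains has $n+1-r=d+1$ components, and these are the new blocks.

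An index lies on at most two of the original edges, and if there are two then they are consecutive in the list. At most $r+1$ of the $R$ starting positions keep one of these edges, and $(r+1)/R\le(n-d+1)/(n-k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mixed}]
Conditions {\bf (i)} and {\bf (ii)} are equivalent by Theorem~\ref{klain}. Since $s_d=1$, condition {\bf (iii)} implies {\bf (i)}.

Assume {\bf (i)}, let $Q$ be as in {\bf (iii)}, and let $a_0+\dots+a_n=o$. For each $i$ choose a vertex $q_i$ of $Q$ with $a_i\cdot q_i=h_Q(a_i)$, and a point $x_i\in K$ with $a_i\cdot x_i=h_K(a_i)$. Partition the indices according to the value of $q_i$, and refine this partition by Lemma~\ref{refine}. Put $z_i=x_i$ if $\{i\}$ is a block of the refinement, and $z_i=q_i$ otherwise.

The point $z_i$ depends only on the block that contains $i$, so there are at most $d+1$ distinct points $z_i$. By {\bf (i)} some vector $v$ moves all of them into $L$, and therefore
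$$\sum_i a_i\cdot z_i=\sum_i a_i\cdot(z_i+v)\le\sum_i h_L(a_i).$$
Since $h_Q\le h_K$, the expectation of $a_i\cdot z_i$ is at least $(1-s_k)h_K(a_i)+s_kh_Q(a_i)$. Take expectations and apply Lemma~\ref{lut} to $A=(1-s_k)K+s_kQ$.
\end{proof}

The coefficient $s_k$ cannot be replaced by any number below $\frac{n-d+1}{n-k+1}$. To see this, let
$$\Delta=\Big\{y\in\RR^{n+1}\;\Big|\;y_i\ge0,\ \sum_i y_i=1\Big\},$$
and identify the hyperplanes parallel to $\Delta$ with $\RR^n$ by translation. A compact set $S$ in the hyperplane $\sum_i y_i=\sigma$ can be translated into $\lambda\Delta$ if and only if
\begin{equation}\label{fit}
\sum_{i=0}^n\min_{y\in S}y_i\ge\sigma-\lambda.
\end{equation}
Put $r=n-d$. For small $\tau>0$ define $K$ by the conditions $y_i\ge0$, $y_i+y_j\ge2\tau$ for $i\ne j$, and $\sum_i y_i=1+(r+1)\tau$. Given $d+1$ points of $K$, assign to each index a point at which that coordinate is least. At least $r+1$ indices share their point with another index, and $b\ge2$ coordinates of a point of $K$ have sum at least $b\tau$. So $K\prec_d\Delta$ by \eqref{fit}. Now let $Q$ be the convex hull of a point of $K$ with $n-k+1$ coordinates equal to $\tau$, and of $k$ points of $K$ at which the other $k$ coordinates vanish in turn. For $S=(1-s)K+sQ$ the left side of \eqref{fit} is at most $s(n-k+1)\tau$. Hence $S$ fits in $\Delta$ only if $s(n-k+1)\ge r+1$.

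\section{A hidden object is partly covered}

We now come to the main theorem.

\begin{theorem}[Partial Containment Theorem]\label{main}
Let $K,L\in\KK_n$ and $1\le d\le n$. Suppose that $K\prec_d L$, and let $\mu$ be a log-concave probability measure on $K$. Then there is $v\in\RR^n$ such that
\begin{equation}\label{all}
\mu(L+v)\ge\exp\Big(-32\,\frac{n-d}{d}\Big).
\end{equation}
The right side may be replaced by $\exp(-4n/d)$. If $\lfloor n/2\rfloor\le d\le n-1$, it may also be replaced by $\exp\big(-16\frac{n-d+1}{n-1}\big)$.
\end{theorem}

We first prove the bound $\exp(-4n/d)$, and then improve it for large $d$ by means of Theorem~\ref{mixed}. The first step needs only that a positive proportion of the $(d+1)$-tuples fit into $L$.

\begin{proposition}\label{frac}
Let $K,L\in\KK_n$, let $d\ge1$, and let $\mu$ be a log-concave probability measure on $K$. Suppose that $d+1$ independent points with distribution $\mu$ lie in a common translate of $L$ with probability $\alpha>0$. Then there is $v\in\RR^n$ such that
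$$\mu(L+v)\ge\big(\alpha\,16^{-n}\big)^{4/(3d)}.$$
\end{proposition}

Put $m=d+1$. For $x=(x_1,\dots,x_m)\in K^m$, consider the volume of the set of admissible translations,
$$\varphi(x)=V_n\big(\{v\mid x_1,\dots,x_m\in L+v\}\big).$$
Put also
$$w(v)=\mu(L+v),\qquad w(v,v')=\mu\big((L+v)\cap(L+v')\big).$$
If $\EE$ denotes expectation with respect to the product measure $\mu^m$, then Fubini's theorem gives
\begin{equation}\label{moments}
\EE\varphi=\int w(v)^m\,dv,\qquad \EE\varphi^2=\iint w(v,v')^m\,dv\,dv'.
\end{equation}
The next two lemmas bound $\EE\varphi^2$ from above and from below. The two bounds are compatible only if $w$ is large somewhere. Identities like \eqref{moments} are familiar from the theory of higher additive energies \cite{SS}. The first lemma is a case of the moment comparison of Berwald and Borell \cite{Berwald,Borell-Lyap}, and we include the short proof.

\begin{lemma}\label{upper}
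We have $\alpha\,\EE\varphi^2\le\binom{2n}{n}(\EE\varphi)^2$.
\end{lemma}

\begin{proof}
The set $\{(x,v)\in K^m\times\RR^n\mid x_1,\dots,x_m\in L+v\}$ is compact and convex. Its projection $C\subseteq K^m$ has measure $\mu^m(C)=\alpha$. On $C$ the function $\varphi^{1/n}$ is upper semicontinuous, and it is concave by the Brunn--Minkowski inequality. Since $\mu^m$ is log-concave, so is the function
$$G(t)=\mu^m\big(\{x\in C\mid\varphi(x)^{1/n}\ge t\}\big),\qquad t\ge0.$$
As $G(0)=\alpha$, it follows that $\alpha\,G(t+t')\le G(t)G(t')$ for $t,t'\ge0$. Multiply by $(tt')^{n-1}$ and integrate over $t,t'\ge0$ to obtain
$$\alpha\,\frac{((n-1)!)^2}{(2n-1)!}\int_0^\infty t^{2n-1}G(t)\,dt\le\Big(\int_0^\infty t^{n-1}G(t)\,dt\Big)^2.$$
The two integrals equal $\EE\varphi^2/(2n)$ and $\EE\varphi/n$, respectively.
\end{proof}

\begin{lemma}\label{lower}
Suppose that $L$ has interior points. Let $p$ be a real number with $1\le p<m$, and put $Z=\int w(v)^{(m+p)/2}\,dv$. Then $0<Z<\infty$ and
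$$\EE\varphi^2\ge\Big(\frac pm\Big)^nZ^2.$$
\end{lemma}

\begin{proof}
The function $w$ is bounded and has compact support, and $\int w=V_n(L)>0$. Hence $0<Z<\infty$.

Because $L$ is convex and $\mu$ is log-concave, the function $w(v,v')$ is log-concave on $\RR^{2n}$. Put $t=p/m$ and consider the linear map
$$T(v,v')=t\,(v,v')+\frac{1-t}{2}\,(v,v)+\frac{1-t}{2}\,(v',v').$$
It preserves $v+v'$ and multiplies $v-v'$ by $t$, so its determinant is $t^n$. Since $w(v,v)=w(v)$, log-concavity gives
$$w\big(T(v,v')\big)^m\ge w(v,v')^p\,\big(w(v)w(v')\big)^{(m-p)/2}.$$
Let $\nu$ be the probability measure on $\{w>0\}$ with density $w^{(m+p)/2}/Z$. Changing variables in \eqref{moments}, we find that
\begin{equation}\label{ratio}
\EE\varphi^2\ge t^nZ^2\iint\Big(\frac{w(v,v')}{w(v)w(v')}\Big)^p\,d\nu(v)\,d\nu(v').
\end{equation}
Now define
$$g(y)=\int\frac{1_{L+v}(y)}{w(v)}\,d\nu(v).$$
Then $\int g\,d\mu=1$, so that
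$$\iint\frac{w(v,v')}{w(v)w(v')}\,d\nu(v)\,d\nu(v')=\int g^2\,d\mu\ge1.$$
Since $p\ge1$, Jensen's inequality shows that the double integral in \eqref{ratio} is also at least $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{frac}]
Suppose first that $L$ has interior points, and put $W=\sup w$. By \eqref{moments} we have $\EE\varphi\le W^{(m-p)/2}Z$. The two lemmas then give
$$\alpha\Big(\frac pm\Big)^nZ^2\le\alpha\,\EE\varphi^2\le4^n(\EE\varphi)^2\le4^n\,W^{m-p}Z^2.$$
Choose $p=1+d/4$, so that $p/m\ge1/4$ and $m-p=3d/4$. We obtain $W\ge c$, where $c=(\alpha16^{-n})^{4/(3d)}$.

For general $L$, apply this to $L+\epsilon B$, where $B$ is the unit ball and $0<\epsilon<c$. The enlargement does not decrease $\alpha$, so there is $v_\epsilon$ with $\mu(L+\epsilon B+v_\epsilon)\ge c-\epsilon$. The vectors $v_\epsilon$ are bounded, because these sets meet $K$. If $v$ is a limit point as $\epsilon\to0$, then $\mu(L+\delta B+v)\ge c$ for every $\delta>0$. Hence $\mu(L+v)\ge c$.
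\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\frac43\log16<4$, Proposition~\ref{frac} with $\alpha=1$ gives the bound $\exp(-4n/d)$. This implies \eqref{all} when $d\le n/2$. When $d=n$, inequality \eqref{all} follows from Theorem~\ref{klain}.

Suppose that $\lfloor n/2\rfloor\le d\le n-1$. Put $k=\lfloor n/2\rfloor\ge1$ and $s=s_k$, and define
$$L'=\{y\in\RR^n\mid(1-s)K+sy\subseteq L\}.$$
This set is compact and convex. If $Q\subseteq K$ is a polytope with at most $k+1$ vertices, then Theorem~\ref{mixed} gives a vector $z$ with $(1-s)K+sQ+z\subseteq L$. This says that $Q+z/s\subseteq L'$. Thus $K\prec_k L'$, and by the first part of the proof there is $v$ with $\mu(L'+v)\ge\exp(-4n/k)$.

By the definition of $L'$ we have $(1-s)K+s(L'+v)\subseteq L+sv$. Since $\mu$ is log-concave and $\mu(K)=1$,
$$\mu(L+sv)\ge\mu(L'+v)^s\ge\exp(-4ns/k).$$
Finally, $k(n-k)\ge(n^2-1)/4$, so that
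$$\frac{4ns}{k}\le\frac{4n(n-d+1)}{k(n-k)}\le16\,\frac{n-d+1}{n-1}\le32\,\frac{n-d}{d}.\qedhere$$
\end{proof}

Theorem~\ref{main} bounds all the intrinsic volumes $V_j$ with $j>d$. For $j\le d$ the inequality $V_j(K)\le V_j(L)$ is immediate from Theorem~\ref{klain} and Kubota's formula.

\begin{corollary}\label{vol}
Let $K,L\in\KK_n$, and suppose that every $d$-dimensional shadow of $L$ contains a translate of the corresponding shadow of $K$. Then, for $d\le j\le n$,
$$V_j(K)\le\exp\Big(\min\Big\{\frac{4j}{d},\ 32\,\frac{j-d}{d}\Big\}\Big)\,V_j(L).$$
\end{corollary}

\begin{proof}
We have $K\prec_d L$ by Theorem~\ref{klain}. For $j=n$ we may assume that $V_n(K)>0$. Apply Theorem~\ref{main} to normalized volume on $K$, and note that $\mu(L+v)\le V_n(L)/V_n(K)$. For $j<n$, observe that $K_\xi\prec_d L_\xi$ for every $j$-dimensional subspace $\xi$. Apply the previous case inside $\xi$, and average over $\xi$ by Kubota's formula.
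\end{proof}

In particular $\rho(n,n-1)\le e^{32/(n-1)}$. This is smaller than the bound $(\frac{n}{n-1})^n$ of \cite{CKK} for all $n\ge33$.

\section{How much may remain uncovered}

Let $\gamma(n,d)$ be the infimum, over all convex bodies $K\prec_d L$ in $\RR^n$, of
$$\max_v\frac{V_n\big(K\cap(L+v)\big)}{V_n(K)}.$$

\begin{theorem}\label{sharp}
For all $1\le d\le n-1$,
\begin{align*}
\frac{n-d}{32\,d}&\le\log\frac1{\gamma(n,d)}\le32\,\frac{n-d}{d},\\
\frac{(n-d)^2}{32\,nd}&\le\log\rho(n,d)\le32\,\frac{n-d}{d}.
\end{align*}
\end{theorem}

The upper bounds were proved in the previous section. For the lower bounds we use Minkowski combinations of a simplex and its reflection. Chen \cite{Chen} studied these bodies for $n=3$; see also \cite{CKK,Klain-Shadow}. With $\Delta$ as in \eqref{fit}, normalize volume so that $V_n(\Delta)=1$. For $\beta>0$ put
$$K_\beta=\Delta+\beta(-\Delta),\qquad L_\beta=(1+d\beta)\Delta.$$
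Then $K_\beta\prec_d L_\beta$. Indeed, if $x_j,x_j'\in\Delta$ for $0\le j\le d$, then the vector $\beta(x_0'+\dots+x_d')$ moves each point $x_j-\beta x_j'$ into $L_\beta$. The mixed volumes of $\Delta$ and $-\Delta$ are the binomial coefficients (see \cite{RS1} or \cite[Section 10.1]{red}), so that
\begin{equation}\label{volK}
V_n(K_\beta)=\sum_{j=0}^n\binom nj^2\beta^j,\qquad V_n(L_\beta)=(1+d\beta)^n.
\end{equation}
Splitting a vector into its positive and negative parts shows that
\begin{equation}\label{descr}
K_\beta=\Big\{y\;\Big|\;\sum_i y_i=1-\beta,\ \sum_i\max\{-y_i,0\}\le\beta\Big\}.
\end{equation}

\begin{lemma}\label{example}
For $1\le d\le n-1$,
$$\gamma(n,d)\le1-\frac{n-d}{4n}\qquad\text{and}\qquad\log\rho(n,d)\ge\frac{(n-d)^2}{2n^2}.$$
\end{lemma}

\begin{proof}
The translates of $L_\beta$ in the hyperplane of $K_\beta$ are given by inequalities $y_i\ge-c_i$, where $\sum_i c_i=(d+1)\beta$. The volume of the part of $K_\beta$ in such a translate is a log-concave function of $(c_0,\dots,c_n)$, and it is invariant under permutations. It is therefore largest when every $c_i$ equals $c=(d+1)\beta/(n+1)$.

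By \eqref{descr}, the $n+1$ disjoint sets
$$E_i=\Big\{y\;\Big|\;\sum_j y_j=1-\beta,\ -\beta\le y_i<-c,\ y_j\ge0\text{ for }j\ne i\Big\}$$
lie in $K_\beta$, and they miss this best translate. Each $E_i$ is a translate of $\Delta$ from which a translate of $(1-\eta)\Delta$ has been removed, where $\eta=\beta-c=(n-d)\beta/(n+1)$. Take $\beta=n^{-2}$. Then $(1-\eta)^{n-1}\ge1-(n-1)/n^2\ge3/4$, so the total volume of the $E_i$ is
$$(n+1)\big(1-(1-\eta)^n\big)\ge(n+1)\,n\eta\,(1-\eta)^{n-1}\ge\frac34\cdot\frac{n-d}{n}.$$
Since $V_n(K_\beta)\le\sum_j(j!)^{-2}<3$ by \eqref{volK}, the first inequality follows.

For the second, take $\beta=x/n^2$, where $x=(n-d)/n$. By \eqref{volK},
$$\log\frac{V_n(K_\beta)}{V_n(L_\beta)}\ge\log(1+x)-nd\beta\ge x-\frac{x^2}{2}-\frac dn\,x=\frac{x^2}{2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
If $n\le2d$, the lower bounds follow at once from Lemma~\ref{example}. Suppose that $n>2d$, and put $q=\lfloor n/(2d)\rfloor\ge n/(4d)$. The relation $\prec_d$ is preserved by Cartesian products, since the factors can be translated independently. Both ratios under consideration are multiplicative. Take the product of $q$ pairs of dimension $2d$ from Lemma~\ref{example}, and use the same cube for both bodies in the remaining $n-2dq$ coordinates. This gives $\gamma(n,d)\le e^{-q/8}$ and $\rho(n,d)\ge e^{q/8}$, and $q/8\ge n/(32d)$.
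\end{proof}

For small $d$ the constant in Corollary~\ref{vol} is too large to improve on \eqref{old}. The next proposition lowers the exponential rate $2^n$ of \eqref{old} for every $d\ge2$. For $d=2$ it places the rate between $(1.5)^n$ and $(1.62)^n$.

\begin{proposition}\label{small}
For $1\le d\le n-1$,
$$\frac1{n+1}\Big(1+\frac1d\Big)^n\le\rho(n,d)\le\Big(\frac{(d+1)^{d+1}}{d^d}\Big)^{n/(2d)}.$$
\end{proposition}

\begin{proof}
For the lower bound take $\beta=d^{-2}$ in \eqref{volK}. The Cauchy--Schwarz inequality gives $V_n(K_\beta)\ge(1+1/d)^{2n}/(n+1)$.

For the upper bound put $m=d+1$. Let $D$ be the diagonal of $(\RR^n)^m$, and let $\pi$ be the orthogonal projection onto $D^\perp$. The relation $K\prec_d L$ says exactly that $\pi(K^m)\subseteq\pi(L^m)$. Up to a linear map, these sets are Schneider's higher-order difference bodies \cite{Sch70}; see \cite{HLLP} for related volume estimates.

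Rogers and Shephard \cite{RS2} proved that $V_{nd}(\pi C)\,V_n(C\cap D)\le\binom{nm}{n}V_{nm}(C)$ for every convex body $C$ in $(\RR^n)^m$. For $C=L^m$ this gives Schneider's bound
$$V_{nd}\big(\pi(L^m)\big)\le m^{-n/2}\binom{nm}{n}V_n(L)^d\le m^{-n/2}\Big(\frac{m^m}{d^d}\Big)^nV_n(L)^d.$$

In the other direction we use Barthe's inequality \cite{Barthe}: if orthogonal projections $P_j$ onto subspaces $F_j$ satisfy $\sum_jc_jP_j=I$ with $c_j>0$, then $\mathrm{vol}(\sum_jc_jA_j)\ge\prod_j\mathrm{vol}_{F_j}(A_j)^{c_j}$ for compact sets $A_j\subseteq F_j$. Let $\iota_j$ be the inclusion of the $j$th factor of $(\RR^n)^m$, and put $c=d/m$. The map $\pi\iota_j$ is $\sqrt c$ times an isometry onto a subspace $F_j$ of $D^\perp$. Hence $\sum_jcP_j=\sum_j\pi\iota_j\iota_j^*\pi$ is the identity on $D^\perp$. Taking $A_j=c^{-1}\pi\iota_j(K)$, we get
$$V_{nd}\big(\pi(K^m)\big)\ge\big(c^{-n/2}V_n(K)\big)^{cm}=\Big(\frac md\Big)^{nd/2}V_n(K)^d.$$
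The two estimates together give $(V_n(K)/V_n(L))^d\le(m^m/d^d)^{n/2}$.
\end{proof}

\section{Concluding remarks}\label{remarks}

Chen \cite{Chen} conjectured that the largest volume ratio for hyperplane shadows comes from a Minkowski interpolation of a simplex and its reflection, that is, from one of the pairs $K_\beta,L_\beta$ with $d=n-1$. This is not so when $n\ge3$. Let
$$K_\beta'=\Big\{y\;\Big|\;\sum_i y_i=1-\beta,\ y_i\ge-\beta,\ y_i+y_j\ge-\beta\text{ for }i\ne j\Big\}.$$
Given $n$ points of $K_\beta'$, some two of the $n+1$ coordinates are minimized at the same point. The left side of \eqref{fit} is then at least $-n\beta$, so $K_\beta'\prec_{n-1}L_\beta$. By \eqref{descr}, the body $K_\beta'$ contains $K_\beta$. The inclusion is strict, because $K_\beta'$ has points with three coordinates equal to $-\beta/2$.

The results above leave the following questions open.
\begin{enumerate}
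\item[I.] What is the order of $\log\rho(n,d)$ when $n-d=o(n)$?
\end{enumerate}
Theorem~\ref{sharp} determines the order of $\log(1/\gamma(n,d))$ in this range, but its two bounds for $\log\rho(n,d)$ differ by a factor of order $n/(n-d)$. For hyperplane shadows we have shown that
$$\frac1{2n^2}\le\log\rho(n,n-1)\le\frac{32}{n-1}.$$
When $L$ is a simplex, it is proved in \cite{CKK} that $V_n(K)\le\frac{n}{n-1}V_n(L)$. Corollary~\ref{vol} extends this to arbitrary $L$ only with a larger constant in the error term.

\begin{enumerate}
\item[II.] Can the right side of \eqref{all} be replaced by $\big(\frac{d}{d+1}\big)^{n-d}$?
\end{enumerate}
A positive answer would give $\rho(n,n-1)\le\frac n{n-1}$. Together with Proposition~\ref{small}, it would also show that $\rho(n,d)^{1/n}\to1+\frac1d$ for each fixed $d$.

\end{document}
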